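\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}

\title{Eigenvalues, Divisors and Three Double Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hitchin's result that the net of conics of a very stable rank~2 bundle of odd degree in genus~2 is spanned by three double lines. Restricted to a divisor of degree three, the quadratic map $\tr\Phi^2$ just squares an eigenvalue. We also give direct proofs of the accompanying results in genus~3.
\end{abstract}

\section{Introduction}

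On the Higgs fields of a fixed rank 2 bundle, the integrable system of \cite{Hitchin1987} is a quadratic map, and in genus~2 this map is a net of conics. Hitchin showed in \cite[Proposition~4.1]{Hitchin2021} that for a very stable bundle of odd degree the net is always spanned by $x^2$, $y^2$, $z^2$, whatever the curve and the bundle. This is the result we take as our main subject. His proof starts from Atiyah's description of the bundle as an extension \cite{Atiyah}, which singles out a divisor $D$ of degree three. It then solves the $\bar\partial$-equations for a basis of Higgs fields, expands $\tr\Phi^2$ in the hyperelliptic coordinate and completes a square.

The closest work to ours is the sequel \cite[Section~3.1]{Hitchin2022}. There Hitchin writes the map in diagonal form, and notices from the explicit basis that every Higgs field preserves a subbundle at the points of $D$. This lets him recover the result by a Hecke transform from a theorem on multiplicity algebras in \cite{Hausel}. One can also work with the moduli space as an intersection of two quadrics. At a general point the diagonal form then comes from diagonalizing a pencil \cite[Section~3]{BEHLV}, and \cite{Hitchin2025} studies the same system through quasi-parabolic bundles on the projective line.

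The observation about $D$ can be proved without finding any Higgs fields, and almost nothing else is needed. The lower left entry of a Higgs field is annihilated by the extension class, a known fact (see \cite{DinhTeschner} and \cite[Section~2]{Nollau}), so it vanishes on $D$. Taking the eigenvalue at the zeros of this entry is the idea behind Sklyanin's separation of variables \cite{Sklyanin}. What we add is that very stability does the rest: it says that restricting a quadratic differential to $D$ loses nothing, and then that the three points are distinct and the three eigenvalues are coordinates. The argument uses Riemann--Roch and Serre duality. It needs no basis, Hecke transform or moduli space, and no assumption of general position.

The other two propositions of \cite{Hitchin2021} concern genus~3. They are independent of the main result, and we prove them in the last section.

\section{Higgs fields}

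Let $C$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$, and $E$ a holomorphic vector bundle of rank 2. We write
\[
W=H^0(C,\End_0E\otimes K)
\]
for the space of trace zero Higgs fields. Riemann--Roch gives $\dim W\ge 3g-3$, with equality if $E$ is stable. Composing $\tr\Phi^2\colon W\rightarrow H^0(C,K^2)$ with the linear functions on $H^0(C,K^2)$ gives a linear system of quadratic forms on $W$. This is the \emph{family of quadrics} of $E$, or in genus~2 its \emph{net of conics}.

The bundle is \emph{very stable} if zero is its only nilpotent Higgs field, or equivalently if $\tr\Phi^2=0$ implies $\Phi=0$ for $\Phi\in W$. None of this changes when $E$ is tensored with a line bundle.

\section{Genus 2 curves}

\subsection{Extensions}

In this section $g=2$. Like \cite{Hitchin2021}, we start from the classical fact that $E$ has a large line subbundle. It is a case of Nagata's theorem \cite{Nagata}, and for completeness we include the secant argument of Lange and Narasimhan \cite{LN}.

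\begin{Proposition}\label{nagata}
Up to tensoring with a line bundle, any rank $2$ bundle of odd degree on $C$ is an extension
\begin{equation}\label{ext}
0\rightarrow\OO\rightarrow E\rightarrow L\rightarrow 0,\qquad \deg L\le 1.
\end{equation}
\end{Proposition}

\begin{proof}
Normalize so that $\deg E=3$. It is enough to find a non-zero map to $E$ from a line bundle of degree $1$. Since $\chi(E)=1$ there is a non-zero section, and if it has a zero we are done. Otherwise it presents $E$ as an extension of a line bundle $N$ of degree $3$ by $\OO$. The class $\eta\in H^1(C,N^*)$ annihilates some 3-dimensional subspace $U$ of the 4-dimensional dual space $H^0(C,KN)$.

A smooth plane quintic has genus $6$, so $U$ does not embed $C$ in the plane. Hence some effective divisor $Z$ of degree $2$ imposes at most one condition on $U$. Then $U$ contains the whole 2-dimensional space $H^0(C,KN(-Z))$. By Serre duality $\eta$ maps to zero in $H^1(C,N^*(Z))$, so the inclusion $N(-Z)\rightarrow N$ lifts to $E$.
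\end{proof}

\subsection{The net of conics}

We regard an effective divisor $D$ as a subscheme of $C$. Thus a point of multiplicity $m$ contributes a copy of $\C[t]/(t^m)$ to $H^0(D,K)$, once $K$ is trivialized near that point.

\begin{Proposition}\label{main}
Suppose $C$ has genus $2$ and $E$ is very stable, of rank $2$ and odd degree. Then there are linear coordinates $x$, $y$, $z$ on $W$ in which $x^2$, $y^2$, $z^2$ form a basis for the net of conics.
\end{Proposition}

\begin{proof}
Write $E$ as in (\ref{ext}). A non-zero section of $KL^*$ would give a nilpotent Higgs field $E\rightarrow L\rightarrow K\rightarrow E\otimes K$, so
\begin{equation}\label{vanish}
H^0(C,KL^*)=0.
\end{equation}
By Riemann--Roch this forces $\deg L=1$, and then $\dim H^0(C,KL)=2$. If $E$ were $\OO\oplus L$, the sections of $KL$ would also give nilpotent Higgs fields. So the extension class $\alpha\in H^1(C,L^*)$ is non-zero.

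In the exact sequence
\[
H^0(C,E\otimes K)\rightarrow H^0(C,KL)\stackrel{\alpha}{\rightarrow}H^1(C,K)=\C
\]
the second map is the Serre pairing with $\alpha$, so its kernel is spanned by a single section $s$. Let $D$ be the divisor of $s$, which has degree $3$, and let $e$ be the section of $E$ which spans $\OO$. For every $\Phi\in W$ the image of $\Phi e$ in $H^0(C,KL)$ is a multiple of $s$, and so vanishes on $D$. On $D$ we therefore have $\Phi e=a(\Phi)e$ for a linear map $a\colon W\rightarrow H^0(D,K)$. Since $\Phi$ is triangular there with trace zero,
\begin{equation}\label{square}
\tr\Phi^2\big\vert_D=2a(\Phi)^2.
\end{equation}

As $K^2(-D)\cong KL^*$, equation (\ref{vanish}) says that the restriction map $H^0(C,K^2)\rightarrow H^0(D,K^2)$ is injective. Both spaces have dimension $3$, so it is an isomorphism. By (\ref{square}) and very stability, $a(\Phi)^2=0$ now implies $\Phi=0$. In particular $a$ is injective, and since $\dim W\ge3$ it is bijective. Consequently no non-zero element of $H^0(D,K)$ has square zero. This excludes a point of multiplicity $m\ge2$, where $t^{m-1}$ would be such an element.

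So $D$ consists of three distinct points. The values $x$, $y$, $z$ of $a(\Phi)$ at these points are coordinates on $W$, and evaluation at the same points gives coordinates on $H^0(C,K^2)$. In these coordinates (\ref{square}) reads $\tr\Phi^2=(2x^2,2y^2,2z^2)$.
\end{proof}

\begin{Remark}
The method also applies to bundles which are not very stable. Take any non-split extension (\ref{ext}) with $\deg L=1$ which satisfies (\ref{vanish}). If $a(\Phi)=0$ then $\Phi e=s\psi$ for a map $\psi\colon L\rightarrow E$. This map can neither split the extension nor have non-zero image in $\OO$, so it is zero. Then $\Phi e=0$, so $\Phi$ comes from a section of $KL^*$ and vanishes. Thus $a$ is again an isomorphism, and the net is given by squaring in the algebra $\OO_D$. For $D=p+2q$ with $p\ne q$ it is spanned by $x^2$, $y^2$, $yz$, the net noted in \cite[Remark~4.2]{Hitchin2021}. For $D=3p$ it is spanned by $x^2$, $xy$, $y^2+2xz$.
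\end{Remark}

\section{Genus 3 curves}

\subsection{Pauly's net}

Now let $C$ be a smooth plane quartic. Following Pauly \cite{Pauly}, consider stable rank 2 bundles $E$, $F$ with $\Lambda^2E\cong\OO$ and $\Lambda^2F\cong K$ such that $V=H^0(C,E\otimes F)$ has dimension $4$. The two skew forms give $E\otimes F$ a non-degenerate $K$-valued symmetric form $(\,,\,)$. If a section $v$ is viewed as a map $F^*\rightarrow E$, then $(v,v)$ is twice its determinant. Contraction on $F$ alone gives
\[
\mu\colon\Lambda^2V\rightarrow H^0(C,S^2E\otimes K)\cong W,
\]
defined pointwise by $(e\otimes f)\wedge(e'\otimes f')\mapsto (f\wedge f')\,ee'$.

The next statement is \cite[Proposition~5.3]{Hitchin2021}, where it is deduced from the non-vanishing of a discriminant. We look instead at the lower left entry again. The link between base points of the net $(v,v)$ and maximal subbundles, and the use of the exterior product on $F\otimes L$, come from \cite{Pauly}.

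\begin{Proposition}
For any such pair $E$, $F$ the map $\mu$ is bijective.
\end{Proposition}

\begin{proof}
Both spaces have dimension $6$, so we need only prove injectivity. Three quadrics in ${\rm P}^3$ have a common point, so there is a non-zero $v\in V$ with $(v,v)=0$. Then $v=e\otimes f$, where $e\colon L^*\rightarrow E$ is a line subbundle and $f\colon L\rightarrow F$ is non-zero. The stability of $E$ and $F$ forces $\deg L=1$ and shows that $f$ has no zeros. The quotients $E\rightarrow L$ and $F\rightarrow KL^*$ give maps
\[
w\mapsto\bar w\in H^0(C,F\otimes L),\qquad w\mapsto\hat w\in H^0(C,E\otimes KL^*)
\]
on $V$, with kernels $H^0(C,F\otimes L^*)$ and $H^0(C,E\otimes L)$. A non-zero section of a stable rank 2 bundle of degree $2$ has no zeros, so two independent sections would trivialize the bundle, which is impossible. Hence both kernels equal $\C v$.

Suppose $\mu(\omega)=0$. Since $V/\C v$ is 3-dimensional we can write $\omega=v\wedge u+w\wedge w'$. Projecting $\mu(\omega)$ from $S^2E\otimes K$ to $L^2K$ gives $\bar w\wedge\bar w'=0$, so $\bar w$ and $\bar w'$ lie in one line subbundle of $F\otimes L$. By stability this has degree at most $2$, and since $C$ is not hyperelliptic its space of sections has dimension at most $1$. So $w$, $w'$ are dependent modulo $v$, and we may take $\omega=v\wedge u$. Now $\mu(\omega)$ is the symmetric product $e\hat u$, which vanishes only if $\hat u=0$. Then $u\in\C v$ and $\omega=0$.
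\end{proof}

\subsection{Syzygetic tetrads}

Let $\ell_0,\dots,\ell_3$ be bitangents, no three concurrent, such that $C$ has equation $\ell_0\ell_1\ell_2\ell_3=p^2$ for a quadratic form $p$. As in \cite[Section~5.4]{Hitchin2021}, the bundle $E$ is defined by this tetrad when $V$ has an orthogonal basis $v_0,\dots,v_3$ with $(v_i,v_i)=\ell_i$. Hitchin computes the family of quadrics from $\mu$ and a formula for self-dual 2-forms, and remarks afterwards that $\End_0E$ is a sum of line bundles. If the splitting is established first, neither $\mu$ nor that formula is needed.

\begin{Proposition}
For such a bundle there are coordinates $x_i$, $y_i$ $(i=1,2,3)$ on $W$ in which the family of quadrics is spanned by
\[
x_i^2+2a_i\sum_{n=1}^3x_ny_n,\qquad y_i^2+2b_i\sum_{n=1}^3x_ny_n.
\]
The constants $a_i$, $b_i$ are the coefficients of $p$ in the basis of conics given by products of two of the four lines, and so determine the equation of $C$.
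\end{Proposition}

\begin{proof}
Let $2D_i$ be the divisor of $\ell_i$ on $C$ and put $\theta_i=\OO(D_i)$, so that $\theta_i^2\cong K$ and $\theta_0\theta_1\theta_2\theta_3\cong K^2$. The $D_i$ are disjoint, because $\ell_i$ is the tangent line at each point of $D_i$. Near such a point the other three basis vectors are non-null, so $v_i$ lies in their orthogonal complement, a line bundle on which the form is non-degenerate. It follows that $v_i$ has divisor $D_i$ and generates a non-degenerate subbundle $\theta_i$. Thus $E\otimes F$ is the orthogonal sum of the $\theta_i$.

Non-degeneracy of $\theta_0$ means that the corresponding map $F^*\otimes\theta_0\rightarrow E$ is an isomorphism. It identifies $E\otimes F\otimes\theta_0^*$ with $\End E$, the first summand with the scalars, and the quadratic form with a multiple of the determinant. Hence
\[
\End_0E=U_1\oplus U_2\oplus U_3,\qquad U_i=\theta_i\theta_0^*.
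\]
This sum is orthogonal for the trace form, which trivializes each $U_i^2$.

Since $E$ is stable, $U_i$ is non-trivial and $\dim H^0(C,KU_i)=2$. For $\{i,j,k\}=\{1,2,3\}$ we have $KU_i\cong\theta_0\theta_i\cong\theta_j\theta_k$. So there is a basis $\sigma_i$, $\tau_i$ of sections with divisors $D_0+D_i$ and $D_j+D_k$, which we scale so that $\sigma_i^2=\ell_0\ell_i$, $\tau_i^2=\ell_j\ell_k$ and $\sigma_i\tau_i=p$. For $\Phi=\sum_i(x_i\sigma_i+y_i\tau_i)$ this gives
\[
\tr\Phi^2=\sum_{i=1}^3\big(x_i^2\,\ell_0\ell_i+y_i^2\,\ell_j\ell_k\big)+2p\sum_{n=1}^3x_ny_n.
\]
The six products $\ell_0\ell_i$, $\ell_j\ell_k$ form a basis of the space of conics $H^0(C,K^2)$, since each is non-zero at exactly one of the six vertices of the quadrilateral, a different one for each product. Write $p=\sum_i(a_i\ell_0\ell_i+b_i\ell_j\ell_k)$ and take coefficients.
\end{proof}

\end{document}
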